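# A short proof of the Palau–Pardo theorem on non-negative stochastic equations with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palau and Pardo proved strong existence, pathwise uniqueness and the Markov property for a class of non-negative, possibly explosive, jump equations with non-Lipschitz coefficients. We give a direct proof. The usual uniqueness estimate, with one extra error term, also makes an Euler scheme converge for the truncated equation. A single concatenation then gives the full theorem. No weak solutions, compactness arguments or martingale representations are needed.

## 1. The theorem

We work on a filtered probability space satisfying the usual conditions. A *noise* $w=(B,M,N)$ consists of a $d$-dimensional $(\mathcal F_t)$-Brownian motion and two $(\mathcal F_t)$-Poisson random measures, all independent. The intensities of $M$ and $N$ are $ds\,\mu(du)$ and $ds\,\nu(dv)$, where $\mu,\nu$ are $\sigma$-finite measures on Polish spaces $U,V$. We study the equation
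$$Z_t=\xi+J(Z_-)_t, \tag{1}$$
where
$$J(A)_t=\int_0^t b(A_s)\,ds+\int_0^t\sigma(A_s)\cdot dB_s+\int_0^t\!\!\int_U g(A_s,u)\,M(ds,du)+\int_0^t\!\!\int_V h(A_s,v)\,\widetilde N(ds,dv).$$
The coefficients are Borel and defined for $x\ge0$, with $\sigma$ taking values in $\mathbb R^d$ and $b,g,h$ in $\mathbb R$. We assume the following.

**(A)** $b$ is continuous, $b(0)\ge0$, $\sigma(0)=0$, $h(0,v)=0$ and $x+g(x,u)\ge0$. The map $x\mapsto x+h(x,v)$ is non-decreasing, and hence non-negative.

**(B)** There is a Borel set $W\subset U$ with $\mu(U\setminus W)<\infty$ and $\int_W (g(0,u)\wedge1)\,\mu(du)<\infty$. Also $\int_V(h(x,v)-1)^+\,\nu(dv)<\infty$ for every $x$.

**(C)** For every integer $n\ge1$ there are $C_n>0$ and a non-decreasing concave $r_n:\mathbb R_+\to\mathbb R_+$ with $\int_{0+}dz/r_n(z)=\infty$ such that, for $0\le y\le x\le n$,
$$(b(x)-b(y))^++\int_W|g(x,u)\wedge n-g(y,u)\wedge n|\,\mu(du)\le r_n(x-y),$$
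$$|\sigma(x)-\sigma(y)|^2+\int_V|h(x,v)\wedge n-h(y,v)\wedge n|^2\,\nu(dv)\le C_n(x-y).$$

There is no growth condition, so solutions may explode. A *solution* is an adapted $[0,\infty]$-valued process $Z$ with $Z_0=\xi$ for which there is a stopping time $\zeta$ such that:

- on $[0,\zeta)$, $Z$ is a real càdlàg process satisfying (1);
- $Z=\infty$ on $[\zeta,\infty)$, and $\limsup_{t\uparrow\zeta}Z_t=\infty$ if $0<\zeta<\infty$.

The integrals are defined by stopping at the times $\tau_n=\inf\{t\ge0:Z_t\ge n\}$, which increase to $\zeta$.

**Theorem.** *Assume (A)–(C), and let $\xi\in[0,\infty]$ be $\mathcal F_0$-measurable.*

1. *Equation (1) has a pathwise unique solution $Z$. It is càdlàg in $[0,\infty]$. It is strong, that is, adapted to the augmented filtration generated by $\xi$ and $w$.*
2. *$Z$ is a time-homogeneous strong Markov process.*
3. *Its generator is*
$$\begin{aligned}\mathcal Lf(x)={}&b(x)f'(x)+\tfrac12|\sigma(x)|^2f''(x)+\int_U\big[f(x+g(x,u))-f(x)\big]\,\mu(du)\\&+\int_V\big[f(x+h(x,v))-f(x)-f'(x)h(x,v)\big]\,\nu(dv).\end{aligned}$$
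*That is, for every bounded $f\in C^2(\mathbb R_+)$, extended by $f(\infty)=0$, and every $n$, the process $f(Z_{t\wedge\tau_n})-\int_0^{t\wedge\tau_n}\mathcal Lf(Z_s)\,ds$ is a martingale.*

This contains Theorem 1 of Palau and Pardo [PP]. Their finite families of Poisson measures become $M$ and $N$ on taking disjoint unions of the mark spaces. Their condition a) at $x=0$ gives the condition on $g$ in (B). Their condition b) gives the first inequality in (C), since their $b_2$ is non-decreasing. Their condition c) gives the monotonicity in (A) on letting $n\to\infty$. It also gives the second inequality in (C), because $(p-q)^2\le|p^2-q^2|$ for $p,q\ge0$, and $l^2\le2n(|l|\wedge l^2)$ for $|l|\le2n$.

Three points that are implicit in [PP] are explicit here. Positivity and monotonicity are imposed on each jump coefficient separately, as they are used in the proof there. The large jumps of $h$ are integrable, which is needed for $J$ and $\mathcal L$ to be defined. The generator is meant in the sense given by Itô's formula. Section 6 shows that all three readings are forced, and also treats the pointwise generator.

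## 2. Earlier proofs, and what is new

The proof in [PP] follows Fu and Li [FL] and Li and Pu [LP]; see also Dawson and Li [DL]. It obtains uniqueness from an estimate with the test functions of Yamada and Watanabe [YW]. For existence it also uses:

- weak existence for continuous equations, and approximations with finitely many jumps;
- Aldous's tightness criterion and Skorokhod's representation theorem;
- convergence of generators, and martingale representation to pass from the martingale problem to the equation;
- the Yamada–Watanabe theorem for equations with jumps (see [BLP]).

One can shorten the text by quoting an existence theorem, as He, Li and Xu [HLX] do with [DL] for branching processes in a Lévy environment, but this only moves the work. Xi and Zhu [XZ], under different hypotheses, also go through the martingale problem and [BLP]. I know of no proof of the full theorem that avoids weak solutions.

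Constructing solutions by Euler's method is classical for continuous equations [Y, K]; rates for Hölder diffusion coefficients are in [GR]. With jumps, Li and Taguchi [LT] obtain rates for spectrally one-sided Lévy noise. The closest work is that of Zhao [Z], which treats affine drift, non-decreasing $h$ and $g=0$ under a growth condition. Its jump estimate (3.9) uses a bound on the second derivatives of the test functions that is uniform as they approach $|z|$. No such bound can hold, and we do not need one.

**What is new is the proof.** It removes all four items above, by means of two simplifications.

1. *One estimate* (Lemma 1) gives existence, uniqueness up to a stopping time, and a measurable solution map. It is the usual uniqueness computation, plus the remark that the drift in Itô's formula is Lipschitz in the argument of the test function.
2. *One concatenation* (Section 5) both inserts the jumps from $U\setminus W$ and removes the truncation. No consistency between truncation levels has to be checked.

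The test function is from [YW]. The bound on the compensated jumps is [LP, Lemma 3.1], which we reprove in a line. Applying the structural hypothesis at the frozen points of the scheme is an idea from Krylov [K]. Restarting at isolated jumps is standard [IW, FL].

We use only basic stochastic calculus [IW, Chapters I–II]: Itô's formula, Doob's inequality and the strong Markov property of the noise. The last says that, for a finite stopping time $S$, the shifted noise $\theta_Sw$ is a noise for $(\mathcal F_{S+t})$ and is independent of $\mathcal F_S$. Integrals after time $S$ are integrals against $\theta_Sw$. Hence, if $Z$ is a solution, then $Z_{S+\cdot}$ is a solution for $\theta_Sw$ started from $Z_S$.

Spaces of paths and of point measures carry their evaluation $\sigma$-fields. A *measurable function of $(\xi,w)$* always means one given by a map that does not depend on the probability space.

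## 3. Truncation

Fix $n$. Cutting $h$ at height $n$ changes the compensator by
$$c(x)=\int_V(h(x,v)-n)^+\,\nu(dv),\qquad 0\le x\le n.$$
By (C) with $y=0$ and Chebyshev's inequality, $\nu(h(x,\cdot)>n)\le C_n$. For $y\le x$ we have $h(y,v)\le h(x,v)+x-y$, and therefore
$$c(y)-c(x)\le C_n(x-y).$$
The function $c$ is continuous. Indeed, for integers $p>n$, the function $\int(h(x,v)\wedge p-n)^+\nu(dv)$ is continuous on $[0,n]$ by (C) and Cauchy–Schwarz. It differs from $c$ by at most $\int(h(n,v)+n-p)^+\nu(dv)$, which tends to $0$ by (B).

For $x\in\mathbb R$ put $\bar x=(x\vee0)\wedge n$ and
$$\hat b(x)=b(\bar x)-c(\bar x),\qquad \hat\sigma(x)=\sigma(\bar x),$$
$$\hat g(x,u)=(g(\bar x,u)\wedge n)\mathbf 1_W(u),\qquad \hat h(x,v)=h(\bar x,v)\wedge n.$$
Then $\hat b$ is uniformly continuous and $x\mapsto x+\hat h(x,v)$ is non-decreasing. With norms taken in $L^1(\mu)$ and $L^2(\nu)$, there is a constant $K$ such that, for all real $y\le x$,
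$$\begin{aligned}
|\hat b(x)|+\|\hat g(x)\|_1+|\hat\sigma(x)|^2+\|\hat h(x)\|_2^2&\le K,\\
(\hat b(x)-\hat b(y))^++\|\hat g(x)-\hat g(y)\|_1&\le r(x-y),\\
|\hat\sigma(x)-\hat\sigma(y)|^2+\|\hat h(x)-\hat h(y)\|_2^2&\le K(x-y).
\end{aligned}\tag{2}$$
Here $r(z)=r_n(z)+C_nz$ is concave and increasing. It still satisfies $\int_{0+}dz/r(z)=\infty$: either $r_n\equiv0$, or $z\le r_n(z)/r_n(1)$ on $[0,1]$ by concavity. In particular $r(0+)=0$, so $r$ is continuous.

For a real predictable process $A$, define $I(A)$ like $J(A)$, using the hatted coefficients. If $A$ takes values in $[0,n]$, then
$$J(A)=I(A)+R(A), \tag{3}$$
where
$$R(A)_t=\int_0^t\!\!\int_{U\setminus W}g(A_s,u)\,dM+\int_0^t\!\!\int_W(g(A_s,u)-n)^+\,dM+\int_0^t\!\!\int_V(h(A_s,v)-n)^+\,dN.$$
The non-zero terms of $R(A)$ occur at rate at most $\mu(U\setminus W)+K$. So $R(A)_t$ is a finite sum, and $J(A)$ is a well-defined real càdlàg process.

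We need two elementary facts about $I$. First, by the Itô isometry,
$$\mathbb E|I(A)_t-I(A)_s|\le K(t-s)+\sqrt{K(t-s)},\qquad s\le t. \tag{4}$$
In particular, $I(A)$ almost surely does not jump at a given time. Second, by Doob's inequality, (2), the uniform continuity of $\hat b$ and bounded convergence,
$$A^k_t-\tilde A^k_t\xrightarrow{\ \mathbb P\ }0\ \text{ for all }t>0\quad\Longrightarrow\quad\mathbb E\sup_{t\le T}|I(A^k)_t-I(\tilde A^k)_t|\to0\ \text{ for all }T. \tag{5}$$

## 4. The truncated equation

**Lemma 1.** *Let $A^k,\tilde A^k$ be predictable. Put $D^k=A^k-\tilde A^k$ and $Y^k=I(A^k)-I(\tilde A^k)$. If*
$$e_k:=\sup_{t>0}\mathbb E\big[\,|Y^k_t-D^k_t|\,\mathbf 1_{\{D^k_t\ne0\}}\big]\longrightarrow0,$$
*then $\mathbb E\sup_{t\le T}|Y^k_t|\to0$ for every $T$.*

*Proof.* Let $\varepsilon>0$. Since $\int_0^\varepsilon dz/z=\infty$, there is a smooth probability density $\psi$, compactly supported in $(0,\varepsilon)$, with $\psi(z)\le\varepsilon/z$. Define $\phi$ by $\phi(0)=\phi'(0)=0$ and $\phi''(z)=\psi(|z|)$. Then $\phi$ is even and convex, $\phi''$ and $\phi'''$ are bounded, and
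$$|\phi'|\le1,\qquad \phi''(z)\le\varepsilon/|z|,\qquad\phi(z)\ge|z|-\varepsilon.$$

For $a,\tilde a\in\mathbb R$ let $\delta=a-\tilde a$. Let $\beta,\alpha,\gamma,\eta$ be the values of $\hat b,\hat\sigma,\hat g,\hat h$ at $a$ minus their values at $\tilde a$. Put
$$\begin{aligned}G(y;a,\tilde a)={}&\beta\phi'(y)+\int_U[\phi(y+\gamma)-\phi(y)]\,d\mu\\&+\tfrac12|\alpha|^2\phi''(y)+\int_V\eta^2\int_0^1(1-\theta)\,\phi''(y+\theta\eta)\,d\theta\,d\nu.\end{aligned}$$
The local martingales in Itô's formula for $\phi(Y^k)$ are martingales, by (2) and $|\phi'|\le1$. Hence
$$\mathbb E\,\phi(Y^k_t)=\int_0^t\mathbb E\,G(Y^k_s;A^k_s,\tilde A^k_s)\,ds.$$

We first bound $G$ at $y=\delta\neq0$. By (2), its first line is at most $r(|\delta|)$. The monotonicity of $x+\hat h(x,v)$ gives $\delta(\delta+\eta)\ge0$, so
$$|\delta+\theta\eta|=|(1-\theta)\delta+\theta(\delta+\eta)|\ge(1-\theta)|\delta|.$$
The second line is therefore at most $\varepsilon(|\alpha|^2+\|\eta\|_2^2)/|\delta|\le\varepsilon K$.

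Next, $|\partial_yG|$ is bounded by a constant $K_\varepsilon$, by the first line of (2) and the bounds on $\phi'',\phi'''$. Finally, $G=0$ when $\delta=0$. So for all $y,a,\tilde a$,
$$G(y;a,\tilde a)\le r(|\delta|)+\varepsilon K+K_\varepsilon|y-\delta|\,\mathbf 1_{\{\delta\ne0\}}. \tag{6}$$

Let $\ell_k(t)=\mathbb E|Y^k_t|$. By (4), these functions are locally bounded, uniformly in $k$. Also $\mathbb E|D^k_t|\le\ell_k(t)+e_k$. By (6) and Jensen's inequality,
$$\ell_k(t)\le\varepsilon+(\varepsilon K+K_\varepsilon e_k)\,t+\int_0^tr(\ell_k(s)+e_k)\,ds.$$
Let $k\to\infty$ and then $\varepsilon\to0$. By Fatou's lemma, $\ell=\limsup_k\ell_k$ satisfies $\ell(t)\le\int_0^tr(\ell(s))\,ds$.

Osgood's argument now gives $\ell=0$. For $q_0>0$, the function $q(t)=q_0+\int_0^tr(\ell(s))\,ds$ satisfies $q\ge\ell$ and $q'\le r(q)$ a.e. Thus $\int_{q_0}^{q(t)}dz/r(z)\le t$, and letting $q_0\downarrow0$ rules out $\ell(t)>0$.

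Hence $\mathbb E|D^k_t|\to0$ for every $t>0$, and (5) finishes the proof. ∎

**Proposition 2.** *Let $\xi\in[0,\infty)$ be $\mathcal F_0$-measurable. There is a non-negative càdlàg adapted process $X$, a measurable function of $(\xi,w)$, such that $X=\xi+I(X_-)$. If a càdlàg adapted process $X'$ satisfies the same equation on $[0,\tau)$, where $\tau$ is a stopping time, then $X'=X$ on $[0,\tau)$.*

*Proof. Existence.* Define an Euler scheme, rounded in space, by $X^m_0=\xi$ and
$$A^m_t=\frac{\lfloor mX^m_{j/m}\rfloor}{m},\qquad X^m_t=\xi+I(A^m)_t,\qquad \frac jm<t\le\frac{j+1}m .$$
On each interval, $X^m$ follows the increments of one of the countably many Lévy processes $I(a)$, $a\in\mathbb Q$. So $X^m=\Phi_m(\xi,w)$ with $\Phi_m$ measurable. By (4), whatever the initial value,
$$\sup_{t>0}\mathbb E|X^m_t-A^m_t|\le(K+1)/m+\sqrt{K/m}.$$

For two schemes with the same initial value, $Y-D=(X^m-A^m)-(X^{m'}-A^{m'})$. So Lemma 1 applies along any sequence of initial values and any sequences $m,m'\to\infty$. This means that
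$$\sup_{x\ge0}\ \mathbb E\sup_{t\le T}|\Phi_m(x,w)_t-\Phi_{m'}(x,w)_t|\longrightarrow0\qquad(m,m'\to\infty).$$
Choose $m_1<m_2<\cdots$ so that this quantity is at most $2^{-k}$ for $(m,m',T)=(m_k,m_{k+1},k)$. The choice depends only on the law of $w$. Since $\xi$ is independent of $w$, the same bounds hold with $\xi$ in place of $x$.

Therefore $X^{m_k}$ converges almost surely, locally uniformly, to a càdlàg adapted process $X$ that is a measurable function of $(\xi,w)$. Then $A^{m_k}_t\to X_{t-}$ for all $t>0$, and (5) gives $X=\xi+I(X_-)$.

*Positivity.* Take $f\in C^2(\mathbb R)$ with $f',f''$ bounded, $f=0$ on $[0,\infty)$ and $f'<0$ on $(-\infty,0)$. Consider the drift in Itô's formula for $f(X)$. At $x\ge0$ it is zero, since all jumps land in $[0,\infty)$. At $x<0$ it is non-positive, since there $\hat\sigma=0$, $\hat h=0$, $\hat b=b(0)\ge0$ and $\hat g\ge0$. So $\mathbb Ef(X_t)\le0$ for all $t$, and $X\ge0$ by right-continuity.

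*Uniqueness.* Let $A=X_-$. Let $\tilde A=X'_-$ on $(0,\tau]$ and $\tilde A=X_-$ afterwards. Then $Y=X-X'$ on $[0,\tau)$, so $D_t=Y_{t-}\mathbf 1_{\{t\le\tau\}}$. For each $t$ we have $Y_t=Y_{t-}$ almost surely. Lemma 1 therefore applies to this constant sequence with $e_k=0$, and gives $Y=0$. ∎

## 5. Proof of the theorem

Let $\lambda>0$ be the first time at which $M$ has an atom with mark in $U\setminus W$. With $\xi$ and $X$ as in Proposition 2, put
$$\rho=\inf\{t\ge0:X_t\ge n\}\wedge\lambda\wedge1,\qquad Z=\xi+J(X_-)\ \text{ on }[0,\rho].$$
We call $(\rho,Z)$ the *step at level $n$*. By (3), $Z=X+R(X_-)$ on $[0,\rho]$. Since $R$ is a pathwise sum, the step is a measurable function of $(\xi,w)$.

**Lemma 3.** *$Z$ is non-negative and satisfies (1) on $[0,\rho]$, and $Z_\rho\ge n$ if $\rho<\lambda\wedge1$. Every solution started from $\xi$ equals $Z$ on $[0,\rho]$.*

*Proof.* Before time $\lambda$, a non-zero term of $R(X_-)$ is positive. It comes with a jump of $X$ of size $n$, which takes $X$ into $[n,\infty)$. Hence $Z=X$ on $[0,\rho)$, and $Z_\rho\ge X_\rho\ge n$ if $\rho<\lambda\wedge1$. In particular $Z_-=X_-$ on $(0,\rho]$. So $Z$ satisfies (1) on $[0,\rho]$, and $Z_\rho\ge0$ by (A).

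Let $Z'$ be a solution, and define $\rho'$ like $\rho$, with $Z'$ in place of $X$. Before $\rho'$, the process $Z'$ stays in $[0,n)$. So it has no jump larger than $n$, and $R(Z'_-)=0$ there. Proposition 2, applied to $Z'$ stopped at $\rho'$, gives $Z'=X$ on $[0,\rho')$.

It follows that $\rho'\le\rho$ and that $Z'_-=X_-$ on $(0,\rho']$. By (1), $Z'=Z$ on $[0,\rho']$. If $\rho'<\rho$, then $X_{\rho'}=Z_{\rho'}=Z'_{\rho'}\ge n$, contradicting the definition of $\rho$. So $\rho'=\rho$. ∎

**Existence.** On $\{\xi=\infty\}$ the only solution is $Z\equiv\infty$, so assume $\xi<\infty$. Put $S_0=0$ and $Z_0=\xi$. Given $Z$ on $[0,S_{n-1}]$, append the step at level $n$ with initial value $Z_{S_{n-1}}$ and noise $\theta_{S_{n-1}}w$. The step may have length zero. Let $S_n\le n$ be the stopping time at which it ends. Put $\zeta=\lim S_n$, and $Z=\infty$ on $[\zeta,\infty)$.

Suppose $\zeta<\infty$. Only finitely many steps have length $1$. Only finitely many end at their time $\lambda$, because $M((0,\zeta]\times(U\setminus W))<\infty$. By Lemma 3, for all large $n$ the $n$-th step ends at a finite value that is at least $n$. Hence $S_n<\zeta$ for all $n$, and $\limsup_{t\uparrow\zeta}Z_t=\infty$. Since (1) holds on each $[0,S_n]$, $Z$ is a solution.

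By construction, $Z=\Psi(\xi,w)$ for a measurable map $\Psi$. Running the construction in the augmented filtration of $(\xi,w)$ gives the same process, so $Z$ is strong.

**Uniqueness.** By Lemma 3 and induction, any solution agrees with $Z$ on every $[0,S_n]$, hence on $[0,\zeta)$. If $\zeta<\infty$, it is unbounded there, so its lifetime is also $\zeta$.

**The left limit at $\zeta$.** Fix $n$. Define $H$ like $J(Z_-)$, with all integrands multiplied by the predictable indicator $\mathbf 1_{\{s<\zeta,\ Z_{s-}\le n\}}$. By (3), $H$ is real and càdlàg on all of $[0,\infty)$.

Suppose $q<\zeta<\infty$, with $q$ rational and $Z_q<n-1$. Then $q'=\inf\{t>q:Z_t\ge n\}<\zeta$, and $H_{q'}-H_q=Z_{q'}-Z_q>1$. Since $H$ has a left limit at $\zeta$, this cannot happen for $q$ close to $\zeta$. By right-continuity, $\liminf_{t\uparrow\zeta}Z_t\ge n-1$. As $n$ is arbitrary, $Z_{\zeta-}=\infty$. This proves part 1.

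**Markov property.** Let $S$ be a finite stopping time. By uniqueness, $Z_{S+\cdot}=\Psi(Z_S,\theta_Sw)$. The noise $\theta_Sw$ has the law of $w$ and is independent of $\mathcal F_S$. So, for bounded Borel $f$,
$$\mathbb E[f(Z_{S+t})\mid\mathcal F_S]=P_tf(Z_S),\qquad\text{where } P_tf(x)=\mathbb Ef(\Psi(x,w)_t).$$
This proves part 2.

**Generator.** For bounded $f\in C^2(\mathbb R_+)$ and $x\in[0,n]$, Taylor's formula bounds the two integrands in $\mathcal Lf(x)$, in absolute value, by constant multiples of
$$\mathbf 1_{U\setminus W}+|\hat g(x,\cdot)|\qquad\text{and}\qquad \hat h(x,\cdot)^2+(h(x,\cdot)-n)^+. \tag{7}$$
So $\mathcal Lf$ is bounded on $[0,n]$. By Itô's formula, $f(Z_{t\wedge\tau_n})-\int_0^{t\wedge\tau_n}\mathcal Lf(Z_s)\,ds$ is a local martingale. It is bounded on bounded time intervals, so it is a martingale. This proves part 3 and the theorem. ∎

## 6. Remarks on the statement

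This section is not needed for the proof. It justifies the three readings of [PP] made in Section 1. Coefficients not mentioned in an example are zero.

**Each jump coefficient must be treated separately.** In [PP], positivity and monotonicity are printed for the sums $\sum_ig_i$ and $\sum_jh_j$. Independent Poisson measures never jump together, and conditions on the sums do not suffice.

For positivity, take $g_1=-1$ and $g_2=1$, driven by two Poisson processes. The sum vanishes, but the solution can become negative.

For monotonicity, write $y=x-5$. Let $\nu_1$ be Lebesgue measure times counting measure on $(1,\infty)\times\{-1,1\}$, and let $\nu_2$ be a unit point mass. Put
$$h_1(x;v,\kappa)=(\kappa|y|-y)\mathbf 1_{\{v|y|<1\}},\qquad b(x)=h_2(x)=-\min\{x,(8-x)^+\}.$$
As a function of $x$, $h_1$ vanishes outside $(4,6)$, has slope at least $-2$, and jumps only upwards. The function $x+h_2$ is non-decreasing, with slope $2$ on $[4,8]$. So $x+h_1\wedge n+h_2\wedge n$ is non-decreasing. The identity
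$$\int_0^\infty\big(p\mathbf 1_{\{vp<1\}}-q\mathbf 1_{\{vq<1\}}\big)^2dv=|p-q|,\qquad p,q\ge0,$$
gives $\|h_1(x)-h_1(x')\|_2^2\le4|x-x'|$. Thus all the printed conditions hold.

Until the first atom of $N_2$, the constant $5$ is a solution. So is $5+\kappa_t(1-e^{-2t})$, where $\kappa_t$ is the sign carried by the last atom $(s,v,\kappa)$ of $N_1$ with $s\le t$ and $v(1-e^{-2s})<1$. Indeed, these atoms accumulate at time $0$ and nowhere else, and the drift between them is $2\,\mathrm{sign}(y)(1-|y|)$. The first atom of $N_2$ sends both processes into $(0,4)$, where they rest until the next atom sends them to $0$. This gives two strong solutions started from $5$.

**The large jumps of $h$ must be integrable.** By (C), $\nu(h(x,\cdot)>1)<\infty$. So if $f$ is bounded and $f'(x)\ne0$, the last integral in $\mathcal Lf(x)$ converges exactly when $\int(h(x,v)-1)^+\nu(dv)<\infty$. The formula for the generator in [PP] therefore presupposes this part of (B).

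**The pointwise generator.** The identity
$$\lim_{t\downarrow0}\frac{P_tf(x)-f(x)}t=\mathcal Lf(x) \tag{8}$$
can fail under the hypotheses of [PP], because $g$ is only Borel off $W$. Take $b=1$, $W=\emptyset$, $\mu$ a unit point mass and $g(x)=\mathbf 1_{\{x=0\}}$. Then $Z_t=Z_0+t$, whereas $\mathcal Lf(0)=f'(0)+f(1)-f(0)$.

However, (8) holds for every $f$ as in part 3 if $g(\cdot,u)$ is continuous at $x$ for each $u\notin W$. This is the case in the branching models of [PP].

To prove it, fix $n>x+1$ and let $x_k\to x$. By (C) and the assumption, along a subsequence $g(x_k,\cdot)\to g(x,\cdot)$ and $h(x_k,\cdot)\to h(x,\cdot)$ almost everywhere. The integrals of the bounds (7) converge to their values at $x$, by (2) and the continuity of $c$. By generalized dominated convergence, $\mathcal Lf$ is continuous at $x$. For $Z_0=x$, part 3 now gives
$$t^{-1}\big(\mathbb Ef(Z_{t\wedge\tau_n})-f(x)\big)\longrightarrow\mathcal Lf(x)\qquad(t\downarrow0).$$
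Apply this also to a smooth $\chi$ with $\mathbf 1_{[n,\infty)}\le\chi\le\mathbf 1_{(n-1,\infty)}$. We obtain
$$\limsup_{t\downarrow0}t^{-1}\mathbb P(\tau_n\le t)\le\mathcal L\chi(x)\le\mu\big(g(x,\cdot)>n-1-x\big)+\nu\big(h(x,\cdot)>n-1-x\big).$$
The right side tends to $0$ as $n\to\infty$. Since $|P_tf(x)-\mathbb Ef(Z_{t\wedge\tau_n})|\le2\|f\|_\infty\mathbb P(\tau_n\le t)$, this proves (8).
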